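# Completing Thermodynamic Uncertainty Relations: attainable responses, exact costs, and stronger bounds for Markov and quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Symmetric Response Intensity Relation of Falasco, Esposito and Delvenne bounds the nonlinear response of an observable by a symmetrised relative entropy. We replace it with a necessary and sufficient condition. For any number of observables, a one-parameter family of inequalities describes, up to closure, all combinations of means, covariance matrices and entropy production statistics that can occur. We call this the Complete Response Intensity Relation and give three applications. First, we find the exact minimum cost of an abrupt switch with given moments, and the optimal bound on the probability of negative entropy production. Second, for stationary Markov jump processes we obtain the optimal bound on entropy production from mean currents, covariances and short-time symmetric fluctuations. It strengthens the standard uncertainty relation and its correlation version. Third, for noncommuting observables we improve the matrix uncertainty relation by a factor that can be arbitrarily large.

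## 1. Introduction

Thermodynamic Uncertainty Relations (TURs) express that precision has an entropic price. They were found for currents of stationary Markov processes [1, 2] and later derived from the fluctuation theorem alone [3, 4]. Falasco, Esposito and Delvenne [5] placed the latter results within a statement on two arbitrary distributions $p,q$ and an arbitrary observable $f$. Their Symmetric Response Intensity Relation reads

$$
\frac{(\langle f\rangle_p-\langle f\rangle_q)^2}{(\mathrm{Var}_pf+\mathrm{Var}_qf)/2}\le 2\left(e^{D_{\rm sym}}-1\right),\qquad D_{\rm sym}=\frac{D(p\|q)+D(q\|p)}{2},\tag{1}
$$

where $D$ is the Kullback–Leibler divergence (see Appendix A for the normalisation).

Sharper results exist in three directions. For one observable, the least divergence compatible with given means and variances is known for a large class of divergences [6–8]. When the whole distribution of the entropy production is given, so is the least value of each weighted sum of the two variances, taken one weight at a time [9, 10]. For several observables, Salazar [11] and Bach [12] bound the relative entropy in terms of the two mean vectors and the two covariance matrices.

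These results are necessary conditions. To our knowledge it has not been determined which means, covariance matrices and entropy production statistics can occur together, and hence whether further relations remain to be found.

In this paper we answer that question. We construct a system with $n+1$ states that minimises all divergences of the above class at once, given the moments of $n$ observables. We then show that the weighted inequalities of [10, 11] are jointly sufficient, for any prescribed distribution of the entropy production. A stronger relation must therefore use additional structure. We derive two such relations, one from the Markov property and one from noncommutativity. Table 1 lists the results.

| Result | Equation | Closest earlier work |
|---|---|---|
| Necessary and sufficient condition | (16) | Necessity [10, 11]; saturation for one observable and one weight [10] |
| Exact minimum divergence for $n$ observables | (15) | Lower bound [11, 12]; exact value for $n=1$ [6–8] |
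| Optimal tail bound on entropy production | (19) | Exponential bound [13] |
| Optimal TUR with weighted time-symmetric observables | (26)–(28) | State observables [14, 15]; unweighted counts [16, 17] |
| Matrix TUR with commutators | (30) | Symmetrised covariances [11] |

*Table 1. Main results and their antecedents.*

## 2. How to measure the response of several observables

A *system* consists of two probability distributions $p,q$ on a space $\Omega$ and an observable $f:\Omega\to\mathbb R^n$ with finite second moments. We assume that $p$ and $q$ overlap, i.e. are not mutually singular. Sums over $\Omega$ stand for integrals when $\Omega$ is continuous. For symmetric matrices, $M\preceq M'$ means that $M'-M$ is positive semidefinite.

The *data* of a system are the means $m_p,m_q$ and the covariance matrices $C_p,C_q$ of $f$. We take $C_p,C_q$ positive definite and write $\Delta=m_p-m_q$ for the response. For $0\le s\le1$, the *weighted response intensity* is

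$$
R_s=\max_{x\ne0}\frac{(x\cdot\Delta)^2}{x^T[sC_p+(1-s)C_q]x}=\Delta^T[sC_p+(1-s)C_q]^{-1}\Delta .\tag{2}
$$

For $n=1$, $R_0$ and $R_{1/2}$ are the asymmetric and symmetric intensities of [5].

Under the mixture $p_s=sp+(1-s)q$, the covariance of $f$ is $sC_p+(1-s)C_q+s(1-s)\Delta\Delta^T$. Measuring the response against this matrix gives

$$
h_s=\Delta^T(\mathrm{Cov}_{p_s}f)^{-1}\Delta=\frac{R_s}{1+s(1-s)R_s}.\tag{3}
$$

## 3. Link between response intensities and entropy production

We recall some known facts [6, 8, 10–12] about the weighted $\chi^2$ divergence

$$
\chi_s^2(p,q)=\sum_\Omega\frac{(p-q)^2}{p_s}.\tag{4}
$$

For $0<s<1$ and a scalar observable $g$, the response $\langle g\rangle_p-\langle g\rangle_q$ is the covariance under $p_s$ of $g$ with the bounded function $(p-q)/p_s$. By the Cauchy–Schwarz inequality,

$$
\max_g\frac{(\langle g\rangle_p-\langle g\rangle_q)^2}{\mathrm{Var}_{p_s}g}=\chi^2_s,\qquad\text{and hence}\qquad h_s\le\chi_s^2 .\tag{5}
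$$

The last inequality also holds at $s=0,1$, where it is the Hammersley–Chapman–Robbins bound.

Let $\sigma=\ln(p/q)$, with the value $+\infty$ allowed. When $p$ and $q$ are forward and backward path probabilities, $\sigma$ is the stochastic entropy production in units of $k_B$. Dividing the identity $p_sp_{1-s}=pq+s(1-s)(p-q)^2$ by $p_s$ and summing, we get

$$
1-s(1-s)\chi_s^2=\sum_\Omega\frac{pq}{p_s}=\left\langle\frac1{1-s+se^\sigma}\right\rangle_p>0\qquad(0<s<1).\tag{6}
$$

Taylor's formula gives $a\ln(a/b)-a+b=\int_0^1\frac{(1-s)(a-b)^2}{sa+(1-s)b}\,ds$, so that

$$
D(p\|q)=\int_0^1(1-s)\chi_s^2\,ds,\qquad D_{\rm sym}=\frac12\int_0^1\chi_s^2\,ds.\tag{7}
$$

More generally we write $D_\nu=\int\chi_s^2\,\nu(ds)$ for a finite positive measure $\nu$ on $[0,1]$. This class contains every Csiszár divergence with an operator convex generator, including the squared Hellinger distance and the Jensen–Shannon divergence [8, 12].

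## 4. A necessary and sufficient uncertainty relation

### 4.1. The matrix Hilbert Uncertainty Relation: general statement

Let $\mathcal F$ be a real vector space with two nonnegative quadratic forms $Q_0,Q_1$ whose sum is the square of a Hilbert norm. Let $L$ be a continuous linear form. For $0<s<1$, the form $Q_s=sQ_1+(1-s)Q_0$ defines an equivalent norm. The Hilbert Uncertainty Relation [5, 18] states that

$$
\Lambda(s)=\max_{g\ne0}\frac{L(g)^2}{Q_s(g)}\tag{8}
$$

is attained at the Riesz representative of $L$. The maximiser generally depends on $s$, whereas we need one observable that meets all constraints together.

For $f\in\mathcal F^n$, let $Q_k(f)$ denote the Gram matrix, so that $x^TQ_k(f)x=Q_k(x\cdot f)$.

**Matrix Hilbert Uncertainty Relation.** *Let $\Delta\in\mathbb R^n$, and let $G_0,G_1\succeq0$ have a positive definite sum. There exists $f\in\mathcal F^n$ with*

$$
L(f)=\Delta,\qquad Q_0(f)\preceq G_0,\qquad Q_1(f)\preceq G_1\tag{9}
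$$

*if and only if, with $G_s=sG_1+(1-s)G_0$,*

$$
\Delta^TG_s^{-1}\Delta\le\Lambda(s)\qquad\text{for all }0<s<1.\tag{10}
$$

For definite forms, this is a dual formulation of a case of Ameur's theorem that Hilbert couples are exact Calderón couples [19]. We give a short direct proof, which also covers the semidefinite forms needed later.

Necessity follows by applying (8) to $x\cdot f$ and maximising over $x$.

For sufficiency we may assume $\Delta\ne0$, and then (10) implies $L\neq0$. Let $\mathcal K$ be the set of pairs $(H_0,H_1)$ of symmetric matrices for which some $f$ satisfies $L(f)=\Delta$ and $Q_k(f)\preceq H_k$, $k=0,1$. This set is nonempty. It is convex because each map $f\mapsto Q_k(x\cdot f)$ is convex.

The set $\mathcal K$ is also closed. Along a convergent sequence in $\mathcal K$, the corresponding observables are bounded and have a weakly convergent subsequence. The constraints pass to the limit, since $L$ is weakly continuous and continuous convex functions are weakly lower semicontinuous.

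Suppose that $(G_0,G_1)\notin\mathcal K$. By strict separation there are symmetric matrices $Z_0,Z_1$ with

$$
\mathrm{tr}(Z_0G_0+Z_1G_1)<\inf_{\mathcal K}\mathrm{tr}(Z_0H_0+Z_1H_1).\tag{11}
$$

Each $H_k$ can be increased freely within $\mathcal K$, so $Z_k\succeq0$. Adding a small multiple of the identity to $Z_k$ does not lower the right-hand side, so we may take $Z_k\succ0$.

Two positive definite matrices are simultaneously diagonalisable by congruence. Hence there are a basis $x_1,\dots,x_n$ and numbers $s_i\in(0,1)$ such that

$$
Z_1=\sum_is_i\,x_ix_i^T,\qquad Z_0=\sum_i(1-s_i)\,x_ix_i^T .
$$

Let $g_i$ be the maximiser of (8) at $s_i$, scaled so that $L(g_i)=x_i\cdot\Delta$. By (10),

$$
Q_{s_i}(g_i)=\frac{(x_i\cdot\Delta)^2}{\Lambda(s_i)}\le x_i^TG_{s_i}x_i .
$$

Define $f$ by $x_i\cdot f=g_i$ for all $i$. Then $L(f)=\Delta$, so $(Q_0(f),Q_1(f))\in\mathcal K$. However,

$$
\mathrm{tr}[Z_0Q_0(f)+Z_1Q_1(f)]=\sum_iQ_{s_i}(g_i)\le\mathrm{tr}(Z_0G_0+Z_1G_1),
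$$

which contradicts (11) and ends the proof.

### 4.2. The least dissipative system with given data

We next look for one system that saturates (5) for every $s$. The construction adapts Matsumoto's reverse test [20] to the moment matrices used in [12],

$$
A=\begin{pmatrix}1&m_p^T\\ m_p&C_p+m_pm_p^T\end{pmatrix},\qquad B=\begin{pmatrix}1&m_q^T\\ m_q&C_q+m_qm_q^T\end{pmatrix}.\tag{12}
$$

Both are positive definite, with indices running from $0$ to $n$. Let $e_i$ be orthonormal eigenvectors of $B^{-1/2}AB^{-1/2}$, with eigenvalues $\lambda_i>0$, and put $v_i=B^{1/2}e_i$. Then

$$
A=\sum_{i=0}^n\lambda_iv_iv_i^T,\qquad B=\sum_{i=0}^nv_iv_i^T.\tag{13}
$$

The $00$ entries show that $q_i^*=v_{i0}^2$ and $p_i^*=\lambda_iv_{i0}^2$ are probability distributions on $n+1$ states.

We compute the $00$ entry of $(A-B)[sA+(1-s)B]^{-1}(A-B)$ in two ways. By (13) it equals $\sum_iv_{i0}^2(\lambda_i-1)^2/(s\lambda_i+1-s)$. On the other hand, column $0$ of $A-B$ is $(0,\Delta)$, and the lower right block of $[sA+(1-s)B]^{-1}$ is the inverse covariance in (3). Therefore

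$$
\chi_s^2(p^*,q^*)=h_s\qquad\text{for all }0\le s\le1.\tag{14}
$$

It remains to realise the data. Consider any finite decomposition $A=\sum_v\alpha_vvv^T$, $B=\sum_v\beta_vvv^T$ with positive weights and nonzero components $v_0$. It defines a system with exactly the given data: state $v$ has probabilities $\alpha_vv_0^2$ and $\beta_vv_0^2$, and $(1,f)=v/v_0$. If no $v_{i0}$ vanishes, (13) is such a decomposition.

Otherwise, fix an index $l$ with $v_{l0}\ne0$. For each $i$ with $v_{i0}=0$, replace $v_i$ by the two vectors $(v_i\pm\delta v_l)/\sqrt2$, each with weights $(\lambda_i,1)$, and subtract $\delta^2(\lambda_i,1)$ from the weights of $v_l$. This leaves $A$ and $B$ unchanged, and all weights are positive for small $\delta$. The new states have probabilities of order $\delta^2$ and fixed likelihood ratios. Thus $\chi_s^2\to h_s$ uniformly on $[0,1]$ as $\delta\to0$.

Together with (5), this gives the first main result of the section. *For any data and any $\nu$,*

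$$
\inf_{\text{systems with these data}}D_\nu(p,q)=D_\nu(p^*,q^*)=\int h_s\,\nu(ds).\tag{15}
$$

*If all $q_i^*$ are positive, the infimum is attained on $n+1$ states, by the same system for every $\nu$.*

### 4.3. The Complete Response Intensity Relation

We now prescribe the whole distribution of $\sigma$ and obtain the central result of the paper.

**Complete Response Intensity Relation.** *Fix overlapping distributions $p,q$ on $\Omega$, and arbitrary data $(m_p,m_q,C_p,C_q)$ in any dimension $n$. The following are equivalent.*

*(a) For all $0<s<1$,*

$$
\boxed{\ \left\langle\frac1{1-s+se^{\sigma}}\right\rangle_p\le\frac1{1+s(1-s)R_s}\ }\tag{16}
$$

*(b) Some observable on $\Omega$ has means $m_p,m_q$ and satisfies $\mathrm{Cov}_pf\preceq C_p$ and $\mathrm{Cov}_qf\preceq C_q$.*

*(c) For every $\varepsilon>0$, some system $(p',q',f')$ has exactly these data, and its law of $\sigma$ under $p'$ is within total variation distance $\varepsilon$ of the law of $\sigma$ under $p$.*

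*The systems in (c) can be chosen so that every finite moment $\langle\sigma^k\rangle_p$ is also recovered as $\varepsilon\to0$.*

By (3) and (6), condition (a) says that $h_s\le\chi^2_s$. To see that it is equivalent to (b), take

$$
\mathcal F=\{g\in L^2(p+q):\langle g\rangle_q=0\},\quad Q_1=\mathrm{Var}_p,\quad Q_0=\mathrm{Var}_q,\quad L(g)=\langle g\rangle_p .
$$

Since $\mathrm{Var}_{p_s}=Q_s+s(1-s)L^2$, equation (5) gives $\Lambda(s)=\chi_s^2/[1-s(1-s)\chi_s^2]$, which is finite by (6). The squared $L^2(p+q)$ norm is $Q_0+Q_1+L^2$. It is equivalent to $Q_0+Q_1$ because $\Lambda(1/2)<\infty$, so Section 4.1 applies. Condition (10) becomes $R_s\le\Lambda(s)$, which is (a). Condition (9) becomes (b) after adding the constant $m_q$ to $f$.

Assume (b) and let $0<\varepsilon<1$. Define

$$
C_p^\varepsilon=\mathrm{Cov}_pf+\varepsilon^{-1}(C_p-\mathrm{Cov}_pf)\succeq C_p,
$$

and $C_q^\varepsilon$ likewise. Section 4.2 provides a finite system with strictly positive distributions $\alpha,\beta$, data $(m_p,m_q,C_p^\varepsilon,C_q^\varepsilon)$, and $\chi_0^2(\alpha,\beta)\le R_0+1$. On the disjoint union of the two spaces, set

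$$
p'=(1-\varepsilon)p\oplus\varepsilon\alpha,\qquad q'=(1-\varepsilon)q\oplus\varepsilon\beta .
$$

Both parts have the same means, so their covariances average to $C_p$ and $C_q$. The function $\sigma$ is unchanged on $\Omega$, which proves (c). On the added part, $\langle e^{\sigma}\rangle_\alpha\le R_0+2$ and $\langle e^{-\sigma}\rangle_\alpha=1$. Each finite moment of $\sigma$ therefore changes by $O(\varepsilon)$.

Finally, every system in (c) satisfies (16) by (5). The function averaged in (16) is bounded, so the limit $\varepsilon\to0$ gives (a). This ends the proof.

As a consequence, (16) implies every universally valid inequality between the data and quantities that depend continuously on the law of $\sigma$ or on finitely many of its moments. Appendix A carries out the deduction for (1).

Parity under time reversal can be imposed in (b) at no cost. Suppose that $q$ is the image of $p$ under an involution $\iota$, and that $m_q=Pm_p$ and $C_q=PC_pP$ for a diagonal sign matrix $P$. If $f$ satisfies (b), so does $Pf\circ\iota$. By convexity so does their average, whose components have the parities given by $P$.

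## 5. Application I: cost, reliability and rare events

### 5.1. The exact cost of an abrupt switch

In the memory model of [5], the two logical values are stationary distributions $p$ and $q$. An abrupt switch produces on average the non-adiabatic entropy $k_BD_{\rm sym}$. Suppose that $n$ voltages have been measured in both logical states. By (15), the least cost compatible with their means and covariances is

$$
\frac{k_B}2\sum_{i=0}^nq_i^*(\lambda_i-1)\ln\lambda_i .\tag{17}
$$

When all $q_i^*>0$, it is reached by quenching between the energy levels $-k_BT\ln p_i^*$ and $-k_BT\ln q_i^*$.

As an example, take a symmetric memory with an odd observable $J$ and an even observable $K$. Let $\kappa$ be their correlation coefficient under $p$, and set

$$
b^2=\frac{\langle J\rangle_p^2}{\langle J^2\rangle_p}>0,\qquad \theta^2=b^2+\kappa^2(1-b^2).
$$

Equations (2) and (3) give $h_s=4b^2/[1-(2s-1)^2\theta^2]$, and hence

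$$
D_{\rm sym}\ge2b^2\,\frac{\operatorname{artanh}\theta}{\theta}.\tag{18}
$$

Equality holds on three states with $J=(1,0,-1)$, $K=J^2$ and $p=\left(w\frac{1+\theta}2,\,1-w,\,w\frac{1-\theta}2\right)$, where $w=b^2/\theta^2$. For $\kappa=0$ we recover the bound of [4]. As $\kappa^2\to1$ the cost diverges. Relation (1) cannot detect this with any linear combination of $J$ and $K$, because $R_{1/2}$ does not depend on $\kappa$.

### 5.2. Negative entropy production and reading errors

Sufficiency also yields optimal bounds on quantities that are not of the form $D_\nu$. *For any data and any real $x$,*

$$
\sup_{\text{systems with these data}}\mathrm{Prob}_p(\sigma\le x)=\min_{0\le s\le1}\frac{1-s+se^x}{1+s(1-s)R_s}.\tag{19}
$$

The upper bound is Markov's inequality applied to (16). For the converse, call $\pi$ the right-hand side of (19). The choices $s=0,1$ show that $\pi\le1$ and $\pi e^{-x}\le1$. For the pair

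$$
p=(1-\pi,\ \pi,\ 0),\qquad q=(0,\ \pi e^{-x},\ 1-\pi e^{-x}),
$$

the left-hand side of (16) is $\pi/(1-s+se^x)$. Thus (a) holds, and (c) shows that the value $\pi$ is approached.

The choice $s=1$ in (19) gives the familiar bound $e^x$ on apparent violations of the second law [13]. Differentiating at $s=1$ shows that (19) is strictly smaller whenever $x>-\ln(1+R_1)$.

The same argument applies to the error of an optimal reading of the memory, $\epsilon=\frac12\sum\min(p,q)$. We have $\min(p,q)\le pq/p_s$, with equality for the pair above at $x=0$. Therefore

$$
\sup\epsilon=\frac1{2\left[1+\max_ss(1-s)R_s\right]}.\tag{20}
$$

This agrees with the tight bound of [21] for $n=1$, and is closely related to the minimax classification bound of [22].

## 6. Application II: an optimal TUR for stationary Markov processes

### 6.1. Additive observables

Consider an irreducible finite Markov jump process, stationary on $[0,\tau]$, in which every transition has a reverse. Orient each edge $e$, and let $N_e^\pm$ count the jumps along and against it. Write $\langle N_e^\pm\rangle=a_e(1\pm\theta_e)/2$, where $a_e$ is the activity and $\theta_e\in(-1,1)$ the bias. The entropy production is

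$$
\Sigma=2\sum_ea_e\theta_e\operatorname{artanh}\theta_e=\int_0^1\Pi(u)\,du,\qquad\Pi(u)=2\sum_e\frac{a_e\theta_e^2}{1-u^2\theta_e^2}.\tag{21}
$$

The value $\Pi(0)$ is the pseudo entropy production. It is the most that the precision of currents and state observables can reveal [15].

We allow any additive observable

$$
f=\sum_e\left[d_e(N_e^+-N_e^-)+k_e(N_e^++N_e^-)\right]+\int_0^\tau g(x_t)\,dt,\tag{22}
$$

with $d_e,k_e,g(x)\in\mathbb R^n$. The data are now

$$
j=\sum_ea_e\theta_ed_e,\qquad C=\mathrm{Cov}f\succ0,\qquad W=\sum_ea_ek_ek_e^T.\tag{23}
$$

Here $2j$ is the response of $f$ to time reversal. The matrix $W/\tau$ is the initial growth rate of the covariance of the time-symmetric part of $f$. Measuring these quantities requires no knowledge of the network or of the weights.

We use the Doob martingale of $f$ (see [23] for martingale methods in response theory). Let $\psi_t(x)$ be the mean of the part of $f$ accumulated after time $t$, given $x_t=x$. The conditional mean of $f$ given the past up to $t$ is a martingale of finite variation. On an edge $e=(x,y)$ its jumps are $k_e\pm d_e(t)$, with $d_e(t)=d_e+\psi_t(y)-\psi_t(x)$.

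The matrix $C$ is the covariance of the initial value of this martingale plus the expected sum of the outer products of its jumps. We drop the first term and use convexity to replace $d_e(t)$ by its time average $\bar d_e$. Since $\bar d-d$ is a gradient and the stationary current has no divergence, $j$ is unaffected. Thus

$$
j=\sum_ea_e\theta_e\bar d_e,\qquad C\succeq\sum_ea_e\left[\bar d_e\bar d_e^T+k_ek_e^T+\theta_e(\bar d_ek_e^T+k_e\bar d_e^T)\right].\tag{24}
$$

For any $d$ and $k$ we can choose $g(x)$ to cancel the mean rate of increase of the jump terms in state $x$. We call such an observable *compensated*. It has $\psi_t=0$, so (24) holds with equality and $\bar d=d$.

### 6.2. A complete family of inequalities

Apply Section 4.1 to the space of scalar weights $(d,k)$, with

$$
Q_1=\sum_ea_e(d_e^2+k_e^2+2\theta_ed_ek_e),\qquad Q_0=\sum_ea_ek_e^2,\qquad L=\sum_ea_e\theta_ed_e .
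$$

For $s=u^2$, completing the square gives

$$
Q_s=\sum_ea_e\left[u^2(1-u^2\theta_e^2)d_e^2+(k_e+u^2\theta_ed_e)^2\right],
$$

so $\Lambda(s)=\Pi(u)/(2u^2)$. Together with (24), this proves the following statement.

*A given process carries an additive observable with mean current $j$, covariance at most $C$, and $\sum_ea_ek_ek_e^T\preceq W$ if and only if*

$$
\Pi(u)\ge2j^T\left[C+(u^{-2}-1)W\right]^{-1}j\qquad\text{for all }0<u<1.\tag{25}
$$

Integration yields a TUR valid at every observation time,

$$
\boxed{\ \Sigma\ge2\int_0^1j^T\left[C+(u^{-2}-1)W\right]^{-1}j\ du\ }\tag{26}
$$

For $W=0$ this reduces to the multidimensional and correlation TURs [24, 14]. Unlike those, it is not limited by $\Pi(0)$. If the components of $f$ form a basis of the compensated observables, (25) is an equality for every $u$, and (26) returns $\Sigma$ exactly.

### 6.3. The optimal bound

For an $n\times n$ matrix $Y$, put $G_Y=C-W-YW^{1/2}-W^{1/2}Y^T$ and define

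$$
\Sigma_*(j,C,W)=\inf_{Y:\ YY^T\preceq G_Y}\ 2\int_0^1j^T\left(G_Y-u^2YY^T\right)^{-1}j\ du.\tag{27}
$$

For singular $M\succeq0$ we read $j^TM^{-1}j$ as $\sup_x(2x\cdot j-x^TMx)$. This expression also shows that (27) is a convex problem.

We claim that *$\Sigma\ge\Sigma_*$, that $\Sigma_*$ is at least the right-hand side of (26), and that $\Sigma_*$ is optimal.* The last statement means that, for any data and any $\tau$, there are processes and observables whose data tend to $(j,C,W)$ and whose entropy production tends to $\Sigma_*$. They are constructed in Appendix B.

To prove $\Sigma\ge\Sigma_*$, let $\mathsf D$ and $\mathsf K$ be the matrices with columns $\sqrt{a_e}\,\bar d_e$ and $\sqrt{a_e}\,k_e$, and let $\Theta=\mathrm{diag}(\theta_e)$. Since $\mathsf K\mathsf K^T=W$, we have $\mathsf K=W^{1/2}U$ with $\|U\|\le1$. Choose $Y=\mathsf D\Theta U^T$. Then $YY^T\preceq\mathsf D\Theta^2\mathsf D^T$, and (24) reads $G_Y\succeq\mathsf D\mathsf D^T$. Hence

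$$
G_Y-u^2YY^T\succeq\mathsf D(1-u^2\Theta^2)\mathsf D^T\succeq0\qquad(0\le u\le1),
$$

so $Y$ is admissible. For any $x$, writing $z=\mathsf D^Tx$,

$$
2x\cdot j-x^T(G_Y-u^2YY^T)x\le\sum_e\left[2\sqrt{a_e}\,\theta_ez_e-(1-u^2\theta_e^2)z_e^2\right]\le\frac{\Pi(u)}2 .
$$

Maximising over $x$ and integrating gives $\Sigma_*\le\Sigma$. The comparison with (26) follows from the identity

$$
C+(u^{-2}-1)W-(G_Y-u^2YY^T)=(uY+u^{-1}W^{1/2})(uY+u^{-1}W^{1/2})^T\succeq0 .
$$

### 6.4. One current and one time-symmetric observable

Let $f=(J,K)$, with $J$ a current and $K$ time-symmetric. Let $\kappa$ be their correlation coefficient and $F=\mathrm{Var}K/W_{KK}$, which is the Fano factor when $K$ is a plain count. Set $\beta=1-F$ and $\gamma=\beta+\kappa^2F$. Then (26) becomes

$$
\Sigma\ge\frac{2\langle J\rangle^2}{\mathrm{Var}J}\,\Phi,\qquad\Phi=\int_0^1\frac{1-\beta u^2}{1-\gamma u^2}\,du .\tag{28}
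$$

For $\gamma>0$ the integral is

$$
\Phi=\frac\beta\gamma+\left(1-\frac\beta\gamma\right)\frac{\operatorname{artanh}\sqrt\gamma}{\sqrt\gamma}.
$$

Any nonzero correlation gives $\Phi>1$ and improves the standard TUR. For a state observable, $F=\infty$ and $\Phi=1/(1-\kappa^2)$, the result of Dechant and Sasa [14]. For a homogeneous walk with bias $\theta$, with $J$ the net and $K$ the total number of steps, $F=1$ and $\kappa=\theta$. In that case (28) is an equality at any bias. Appendix B shows that $\Phi$ is also the best possible factor for all $0<F<1$ and $0<\kappa^2<1$.

Other bounds beyond $\Pi(0)$ use the total activity of the network [25], or counts whose weights are known to be zero or one [16, 17]. They can be stronger when that information is available. Relations (26)–(28) do not need it, and they allow arbitrary real weights together with time integrals.

## 7. Application III: noncommuting observables

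Let $\rho_p,\rho_q$ be finite-dimensional density matrices of full rank. Let $f_1,\dots,f_n$ be Hermitian operators that are linearly independent together with the identity. Salazar's matrix TUR [11] is $D(\rho_p\|\rho_q)\ge\int_0^1(1-s)h_s\,ds$, with $h_s$ computed from symmetrised covariances. By (15), commuting systems already approach this value, so an improvement has to use the commutators.

We keep them by defining the Hermitian matrices

$$
(\Gamma_p)_{ab}=\mathrm{tr}(\rho_pf_af_b)-(m_p)_a(m_p)_b,\qquad\Gamma_s=s\Gamma_p^T+(1-s)\Gamma_q,\tag{29}
$$

with $\Gamma_q$ defined like $\Gamma_p$.

The map $\mathcal M_s(X)=s\rho_pX+(1-s)X\rho_q$ is positive definite for the Hilbert–Schmidt product. Set $\chi^2_s=\mathrm{tr}[(\rho_p-\rho_q)\mathcal M_s^{-1}(\rho_p-\rho_q)]$. In eigenbases $|i\rangle$ of $\rho_p$ and $|l'\rangle$ of $\rho_q$,

$$
\chi_s^2=\sum_{i,l}|\langle i|l'\rangle|^2\frac{(p_i-q_l)^2}{sp_i+(1-s)q_l},
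$$

so (7) remains valid [8]. For any operator $X$, the Cauchy–Schwarz inequality gives

$$
|\mathrm{tr}[(\rho_p-\rho_q)X]|^2\le\chi_s^2\left[s\,\mathrm{tr}(\rho_pXX^\dagger)+(1-s)\,\mathrm{tr}(\rho_qX^\dagger X)\right].
$$

We take $X=\sum_ax_a[f-sm_p-(1-s)m_q]_a$ with *complex* $x$, as in the Yuen–Lax approach to quantum estimation [26]. The left-hand side is $|x^\dagger\Delta|^2$, and the bracket is $x^\dagger[\Gamma_s+s(1-s)\Delta\Delta^T]x$. Maximising over $x$ and integrating, we obtain the main result of this section:

$$
\boxed{\ D(\rho_p\|\rho_q)\ge\int_0^1\frac{(1-s)\tilde R_s}{1+s(1-s)\tilde R_s}\,ds,\qquad\tilde R_s=\Delta^T\Gamma_s^{-1}\Delta\ }\tag{30}
$$

Restricting to real $x$ gives the bound of [11], so (30) is never weaker.

The gain can be arbitrarily large. Let $\mathsf X,\mathsf Y,\mathsf Z$ be the Pauli matrices, $f=(\mathsf X,\mathsf Y)$, and $\rho_{p,q}=(1\pm b\mathsf X+z\mathsf Z)/2$ with $r^2=b^2+z^2<1$. Then

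$$
\Gamma_p=\Gamma_q=\begin{pmatrix}1-b^2&iz\\-iz&1\end{pmatrix},\qquad\tilde R_s=\frac{4b^2}{1-b^2-(2s-1)^2z^2}.
$$

The right-hand side of (30) is $2b^2\operatorname{artanh}(r)/r$. This is exactly the relative entropy, because $\ln\rho_p-\ln\rho_q=2b\mathsf X\operatorname{artanh}(r)/r$. The symmetrised bound is $2b\operatorname{artanh}b$, which stays finite as $r\to1$ at fixed $b$.

The gap persists when both bounds use the same measurements. For $f=(\mathsf X,\mathsf Y,\mathsf Z)$, the mean commutators are fixed by the means, and (30) is still exact. The symmetrised bound now has

$$
h_s=\frac{4b^2(1-z^2)}{1-z^2-(2s-1)^2b^2}.
$$

As $b\to0$ it falls short by the factor $\operatorname{artanh}(z)/z$, which diverges as $z\to1$.

## 8. Conclusions

For two classical distributions, (16) contains all universal constraints between the first two moments of a set of observables and the statistics of entropy production. It gives optimal bounds on rare events, and a system with $n+1$ states gives the least possible dissipation. The Markov property and noncommutativity lead to the stronger relations (26), (27) and (30).

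We do not claim that (30) is optimal for all quantum data, nor that the closed form (28) is optimal for $F>1$. The Markov results assume stationarity. For three or more distributions, Appendix C shows that tests on single linear combinations of the observables are no longer sufficient, so multi-level memories require inequalities of a different kind.

## Appendix A. Recovering the Symmetric Response Intensity Relation

Take $n=1$ and $R=R_{1/2}>0$. From (3), $h_s^{-1}+h_{1-s}^{-1}=2[R^{-1}+s(1-s)]$. We use (5), (7) and the inequality between arithmetic and harmonic means. With $b^2=R/(R+4)$,

$$
D_{\rm sym}\ge\frac12\int_0^1\frac{ds}{R^{-1}+s(1-s)}=2b\operatorname{artanh}b>2\operatorname{artanh}(b^2)=\ln\left(1+\frac R2\right).
$$

The strict inequality follows by comparing power series. The outer inequality is (1), which is therefore never saturated at nonzero response.

The arXiv version of [5] prints the right-hand side of (1) as $(e^{D_{\rm sym}}-1)/2$. That expression bounds $R/4$, as the linear regime $\max R\approx2D_{\rm sym}$ confirms.

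## Appendix B. Saturation of the Markov bounds

### B.1. Optimality of $\Sigma_*$

We have $G_Y-YY^T=C-(Y+W^{1/2})(Y+W^{1/2})^T$, so $Y=-W^{1/2}$ is strictly admissible and gives a finite integral. By convexity, the infimum (27) can be restricted to matrices with $G_Y\succ YY^T$.

For such a matrix, write the singular value decomposition

$$
G_Y^{-1/2}Y=\sum_{i=1}^n\theta_i\,\xi_i\zeta_i^T,\qquad0\le\theta_i<1,
$$

with orthonormal bases $(\xi_i)$ and $(\zeta_i)$. Choose the signs so that $\eta_i=\xi_i^TG_Y^{-1/2}j\ge0$. The integrand of (27) is then $\sum_i\eta_i^2/(1-u^2\theta_i^2)$.

Suppose that all $\theta_i$ and $\eta_i$ are positive. Take $n$ independent homogeneous three-state rings, the $i$th with bias $\theta_i$ and total activity $a_i=\eta_i^2/\theta_i^2$. Set $g=0$ and give the edges of ring $i$ the weights

$$
d_i=G_Y^{1/2}\xi_i/\sqrt{a_i},\qquad k_i=W^{1/2}\zeta_i/\sqrt{a_i}.
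$$

Then $\sum_ia_i\theta_id_i=j$ and $\sum_ia_ik_ik_i^T=W$. The total forward and backward step counts of the rings are independent Poisson variables, so the covariance is $G_Y+W+YW^{1/2}+W^{1/2}Y^T=C$. Finally $\Pi(u)=2\sum_i\eta_i^2/(1-u^2\theta_i^2)$, so $\Sigma$ equals the objective of (27) at $Y$.

If some $\theta_i$ or $\eta_i$ vanish, we replace them with small positive numbers. The resulting data and entropy production depend continuously on $(\theta_i,\eta_i)$, which proves the claim.

### B.2. Optimality of $\Phi$

Here $J$ must be a pure current and $K$ purely time-symmetric. The range $0<F<1$, $0<\kappa^2<1$ corresponds to $0<\beta<\gamma<1$. Set $\theta=\sqrt\gamma$, and define $\delta>0$ by $\delta/(\theta+\delta)=\beta/\gamma$.

We use a ring with one strongly driven edge and many weakly driven ones, similar to the networks of [16]. Edge $0$ has bias $\theta$ and edges $1,\dots,N$ have bias $\delta/N<1$. The fluxes per unit time are $(1\pm\theta_e)/(2\theta_e)$, so every edge carries unit current. We give the state between edges $e-1$ and $e$ the stationary probability $(\theta_{e-1}+\theta_e)/[2(\theta+\delta)]$, which fixes the rates.

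The current $J$ with $d_e=\theta_e$ has drift $\theta+\delta$ in every state. It is therefore compensated up to an additive constant.

To define $K$, put $c=\theta\delta/(\theta+\delta)$. Start from the compensated observable with $k_0=1$, $d_0=-c$, and $k_e=0$, $d_e=c/N$ on the other edges. Its weights $d_e$ sum to zero around the ring, so its current part is a bounded boundary term. Removing that term leaves a time-symmetric $K$.

The equality case of (24) gives, as $\tau\to\infty$,

$$
\frac{\langle J\rangle}\tau=\frac{\mathrm{Var}J}\tau=\theta+\delta,\qquad\frac{W_{KK}}\tau=\frac1\theta,\qquad\frac{\mathrm{Var}K}\tau\to\frac1\theta-c,\qquad\frac{\mathrm{Cov}(J,K)}\tau\to\theta .
$$

Hence $1-F\to\theta c=\beta$ and $\kappa^2F\to\theta^3/(\theta+\delta)=\gamma-\beta$, as required. The bound (28) per unit time tends to $2\delta+2\operatorname{artanh}\theta$. The entropy production rate is $2N\operatorname{artanh}(\delta/N)+2\operatorname{artanh}\theta$, which has the same limit as $N\to\infty$.

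## Appendix C. Three distributions

By Section 4.3, data for two distributions are attainable in the sense of (b) as soon as all their one-dimensional projections are. This fails for three distributions.

On $\Omega=\{0,1,2,3\}$, let $p^{(k)}$ be uniform on $\{0,k\}$ for $k=1,2,3$. Prescribe means $m_k\in\mathbb R^2$ at the vertices of an equilateral triangle of side $1$, and covariances at most $I/4$. An observable with these means is determined by $y=f(0)$. Its covariance under $p^{(k)}$ is $(y-m_k)(y-m_k)^T$.

The constraints thus require $|y-m_k|\le1/2$ for all $k$. This is impossible, because the smallest disc containing the triangle has radius $1/\sqrt3$. In any fixed direction, however, the projected means lie in an interval of length at most $1$. Choosing $f(0)$ at its midpoint gives a scalar observable with all three variances at most $1/4$.

## References

1. A. C. Barato and U. Seifert, Phys. Rev. Lett. **114**, 158101 (2015).
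2. T. R. Gingrich, J. M. Horowitz, N. Perunov and J. L. England, Phys. Rev. Lett. **116**, 120601 (2016); J. M. Horowitz and T. R. Gingrich, Phys. Rev. E **96**, 020103 (2017).
3. Y. Hasegawa and T. Van Vu, Phys. Rev. Lett. **123**, 110602 (2019).
4. A. M. Timpanaro, G. Guarnieri, J. Goold and G. T. Landi, Phys. Rev. Lett. **123**, 090604 (2019).
5. G. Falasco, M. Esposito and J.-C. Delvenne, *Beyond thermodynamic uncertainty relations: nonlinear response, error-dissipation trade-offs, and speed limits*, arXiv preprint (2021); J. Phys. A **55**, 124002 (2022).
6. T. Nishiyama and I. Sason, *On relations between the relative entropy and χ²-divergence, generalizations and applications*, arXiv:2004.11197.
7. T. Nishiyama, *Tight lower bounds for α-divergences under moment constraints and relations between different α*, arXiv:2105.12972.
8. D. S. P. Salazar, *Universal thermodynamic uncertainty relation for quantum f-divergences*, arXiv:2511.10817.
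9. K. J. Ray, A. B. Boyd, G. Guarnieri and J. P. Crutchfield, *The thermodynamic uncertainty theorem*, arXiv:2210.00914.
10. A. M. Timpanaro, *A family of thermodynamic uncertainty relations valid for general fluctuation theorems*, arXiv:2407.10390.
11. D. S. P. Salazar, *Matrix thermodynamic uncertainty relation for non-Abelian charge transport*, arXiv:2512.24956.
12. F. Bach, *Sum-of-squares relaxations for information theory and variational inference*, arXiv:2206.13285; *A spectral framework for closed-form relative density estimation*, arXiv:2605.10668.
13. C. Jarzynski, Annu. Rev. Condens. Matter Phys. **2**, 329 (2011).
14. A. Dechant and S.-i. Sasa, Phys. Rev. X **11**, 041061 (2021).
15. N. Shiraishi, *Optimal thermodynamic uncertainty relation in Markov jump processes*, arXiv:2106.11634.
16. P. Pietzonka and F. Coghi, Phys. Rev. E **109**, 064128 (2024).
17. N. Buschmann, U. Seifert and A. M. Maier, *Generalizing the multidimensional thermodynamic uncertainty relation to combinations of arbitrary counting variables*, arXiv:2608.14276.
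18. G. Falasco, M. Esposito and J.-C. Delvenne, New J. Phys. **22**, 053046 (2020).
19. Y. Ameur, *The Calderón problem for Hilbert couples*, Ark. Mat. **41**, 203 (2003); *Interpolation between Hilbert spaces*, arXiv:1401.6090.
20. K. Matsumoto, *A new quantum version of f-divergence*, arXiv:1311.4722.
21. T. Nishiyama, *Lower bounds for the total variation distance given means and variances of distributions*, arXiv:2212.05820.
22. G. R. G. Lanckriet, L. El Ghaoui, C. Bhattacharyya and M. I. Jordan, J. Mach. Learn. Res. **3**, 555 (2002).
23. T. Van Vu, V. T. Vo, R. Bao and K. Saito, *Exact finite-time fluctuation-response relations for Markov processes: a martingale framework*, arXiv:2611.26267.
24. A. Dechant, J. Phys. A **52**, 035001 (2019).
25. V. T. Vo, T. Van Vu and Y. Hasegawa, J. Phys. A **55**, 405004 (2022).
26. H. P. Yuen and M. Lax, IEEE Trans. Inf. Theory **19**, 740 (1973).
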